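\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\providecommand{\ip}[1]{\langle#1\rangle}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Decay for $e^{tR_1}$, SQG and Boussinesq]{An elementary proof of the sharp decay of $e^{tR_1}$ and of long-time existence for the SQG and inviscid Boussinesq systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dispersive surface quasi-geostrophic equation, inviscid Boussinesq system, Bessel function, stability}

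\begin{abstract}
Elgindi and Widmayer proved that the semigroup $e^{tR_1}$ on $\R^2$ decays like $t^{-1/2}$, and deduced that solutions of size $\epsilon$ to the dispersive SQG equation and to the stably stratified Boussinesq system live for a time $\epsilon^{-4/3}$. We give a short proof of these results. The phase of the semigroup is linear on every circle about the origin, so its kernel is an average of values of the Bessel function $J_0$, and the decay follows by taking absolute values. The Cauchy--Schwarz inequality and one commutator estimate then reduce both nonlinear problems to a quadratic inequality for a single function of time. The argument applies to data in $H^s$, $s>3$, with no $L^1$ assumption.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article rests on one observation about the linear equation
\begin{equation*}
 \partial_t\theta=R_1\theta,\qquad \theta:\R\times\R^2\rightarrow\R,
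\end{equation*}
where $R_1$ is the Riesz transform with symbol $-i\xi_1/\abs{\xi}$. In polar coordinates $\xi=r\nu$, $\abs{\nu}=1$, the phase of its semigroup is
\begin{equation}\label{eq:phase}
 x\cdot\xi-t\frac{\xi_1}{\abs{\xi}}=(rx-te_1)\cdot\nu .
\end{equation}
The integral over $\nu$ is therefore exactly $2\pi J_0(\abs{rx-te_1})$. This has size $t^{-1/2}$, up to an integrable singularity at one value of $r$, and no cancellation in $r$ is needed.

The sharp rate $t^{-1/2}$ is due to Elgindi and Widmayer \cite{EW}. They localize in frequency, cut out a strip around the line where the Hessian of the phase degenerates, and apply two-dimensional stationary phase on the rest. One can instead appeal to Littman's theorem \cite{Littman}. A recent proof for a related symbol \cite{DMX} combines van der Corput's lemma in the angle with integrations by parts in $r$. Bessel's function does appear in \cite{EW}, where radial solutions are evaluated at $x=0$ to show sharpness. Our point is that the same computation, done at every $x$, gives the upper bound. We know of no earlier use of \eqref{eq:phase} for this purpose, although slicing into spheres has been used for $3d$ geophysical flows in \cite{GT}.

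With this we reprove the two nonlinear theorems of \cite{EW}, which we now describe.

\subsection{The SQG Equation}
The dispersive surface quasi-geostrophic equation
\begin{equation}\label{eq:sqg}
 \partial_t\theta+u\cdot\nabla\theta=R_1\theta,\qquad u=\nabla^\perp(-\Delta)^{-1/2}\theta,
\end{equation}
is a model for the interaction of waves and turbulence. For data of size $\epsilon$, energy estimates alone give a lifespan $\epsilon^{-1}$. Theorem 3.2 of \cite{EW} extends this to $\epsilon^{-4/3}$ for data small in $H^{4+\delta}\cap W^{3+\mu,1}$, where $\delta,\mu>0$.

Strichartz estimates were brought to the problem by Wan and Chen \cite{WC}, and were used by Wan \cite{Wan} to dispense with the $L^1$ hypothesis. The work closest to ours is that of Jurja and Ko \cite{JK}, who reach the time $\epsilon^{-4/3}$ for data in $H^s$, $s>3$. They start from the decay estimate of \cite{EW} and derive Strichartz estimates by interpolation, the Hardy--Littlewood--Sobolev inequality and the Christ--Kiselev lemma. They then run a bootstrap in the Besov space $\dot B^0_{\infty,1}\cap\dot B^1_{\infty,1}$, using a paraproduct estimate.

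We obtain the statement of \cite{JK}, and we follow that paper in feeding an $L^1_tL^\infty_x$-type norm back into Duhamel's formula. What is new is the proof, which uses none of the tools just listed and no stationary phase. The nonlinear results need no Littlewood--Paley decomposition either, since Riesz transforms only ever act on $L^2$-based spaces. Beyond textbook facts we quote only the Kato--Ponce commutator estimate, which is the usual ingredient of the $\epsilon^{-1}$ theory.

\subsection{The Inviscid Boussinesq System}
The second problem is the system
\begin{equation}\label{eq:bouss}
 \partial_t\omega+u\cdot\nabla\omega=\partial_1\varrho,\qquad
 \partial_t\varrho+u\cdot\nabla\varrho=0,\qquad
 u=\nabla^\perp(-\Delta)^{-1}\omega,
\end{equation}
near the rest state $(\omega,\varrho)=(0,-x_2)$, in which the heavier fluid lies below. Theorem 4.2 of \cite{EW} shows that this state is stable for a time $\epsilon^{-4/3}$. The papers \cite{WC,Wan,JK} treat this system too, and Takada \cite{Takada} studies strong stratification in $H^s$, $s>2$. Under much stronger assumptions of regularity and localization, Jurja and Widmayer \cite{JW} reach the time $\epsilon^{-2}$ for both equations. We do not recover that result.

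Written in terms of the velocity, \eqref{eq:bouss} has the form of \eqref{eq:sqg} with a projection in front of the nonlinearity, so one proof covers both.

\subsection{Plan of the Article}
Section \ref{sec:disp} contains the kernel bound, the dispersive estimate (Proposition \ref{prop:disp}) and a time-integrated version of it. In Section \ref{sec:sqg} we prove the lifespan bound (Theorem \ref{thm:sqg}), including the construction of the solution. Section \ref{sec:bouss} deduces the stability result (Theorem \ref{thm:bouss}).

\subsubsection*{Notation}
We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\ip{\nabla}=(1-\Delta)^{1/2}$ and $\norm{f}_{H^s}=\norm{\ip{\nabla}^sf}_{L^2}$. The Besov norm in Proposition \ref{prop:disp} is $\norm{f}_{\dot B^2_{1,1}}=\sum_{j\in\Z}2^{2j}\norm{f_j}_{L^1}$, where $f=\sum f_j$ is a smooth dyadic decomposition with $\hat f_j$ supported in $2^{j-1}\leq\abs{\xi}\leq2^{j+1}$. Implicit constants may depend on Sobolev exponents and on the number of unknowns. Statements in \cite{EW} are numbered as in its arXiv version.

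\section{Dispersion}\label{sec:disp}

The only oscillatory integral we have to estimate is
\begin{equation*}
 J_0(z)=\frac1{2\pi}\int_0^{2\pi}e^{iz\cos\vartheta}\,d\vartheta=\frac2\pi\int_0^1\frac{\cos(zy)}{\sqrt{1-y^2}}\,dy,
\end{equation*}
for which we recall the classical bound
\begin{equation}\label{eq:J0}
 \abs{J_0(z)}\leq3z^{-1/2},\qquad z>0.
\end{equation}
This is trivial for $z\leq1$. For $z>1$, the interval $[1-\frac1z,1]$ contributes at most $2z^{-1/2}$ to the last integral. On $[0,1-\frac1z]$ the weight $(1-y^2)^{-1/2}$ is increasing and at most $z^{1/2}$, so by the second mean value theorem this part contributes at most $z^{1/2}\cdot\frac2z$.

\subsection{Dispersive Estimate}
For a measurable function $w$ on $(0,\infty)$ put
\begin{equation*}
 K_w(t,x)=\int_{\R^2}w(\abs{\xi})\,e^{ix\cdot\xi-it\frac{\xi_1}{\abs{\xi}}}\,d\xi,\qquad
 [w]=\int_0^\infty\abs{w(r)}r\,dr+\sup_{r>0}r^2\abs{w(r)}.
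\end{equation*}

\begin{lemm}\label{lem:kernel}
If $[w]<\infty$, then $\abs{K_w(t,x)}\lesssim[w]\abs{t}^{-1/2}$ for all $t\neq0$ and $x\in\R^2$.
\end{lemm}

\begin{proof}
By \eqref{eq:phase} and rotation invariance,
\begin{equation}\label{eq:identity}
 K_w(t,x)=2\pi\int_0^\infty J_0(\abs{rx-te_1})\,w(r)\,r\,dr.
\end{equation}
With $b=\abs{x}/\abs{t}$ we have $\abs{rx-te_1}\geq\abs{t}\abs{1-br}$, so \eqref{eq:J0} gives
\begin{equation*}
 \abs{K_w(t,x)}\leq6\pi\abs{t}^{-1/2}\int_0^\infty\frac{\abs{w(r)}r}{\abs{1-br}^{1/2}}\,dr.
\end{equation*}
The region $\abs{1-br}\geq\frac12$ contributes at most $\sqrt2\,[w]$ to this integral. In the remaining region, which is empty if $b=0$, we use $\abs{w(r)}r\leq[w]/r$ and substitute $y=br$. This gives at most $[w]\int_{1/2}^{3/2}\abs{1-y}^{-1/2}\frac{dy}{y}\leq6[w]$.
\end{proof}

The dispersive estimate \cite[Proposition 2.1]{EW} follows at once.

\begin{prop}\label{prop:disp}
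For Schwartz functions $f$ and $t\neq0$,
\begin{equation*}
 \norm{e^{tR_1}f}_{L^\infty}\lesssim\abs{t}^{-1/2}\norm{f}_{\dot B^2_{1,1}}.
\end{equation*}
\end{prop}

\begin{proof}
Let $w_j$ be the indicator function of $[2^{j-1},2^{j+1}]$. Then $[w_j]\lesssim2^{2j}$ and $e^{tR_1}f_j=(2\pi)^{-2}K_{w_j}(t,\cdot)*f_j$. Apply Lemma \ref{lem:kernel} and sum over $j$.
\end{proof}

For the nonlinear problems we use the following estimate instead. Its proof is the $TT^*$ argument, in the form given to it by the Kolmogorov--Seliverstov--Plessner method of linearizing a supremum.

\begin{prop}\label{prop:time}
For $\sigma>1$, $f\in H^\sigma(\R^2;\C)$ and $T>0$,
\begin{equation*}
 \int_{-T}^T\norm{e^{tR_1}f}_{L^\infty}\,dt\lesssim T^{3/4}\norm{f}_{H^\sigma}.
\end{equation*}
\end{prop}

\begin{proof}
Since $\hat f\in L^1$, the function $e^{tR_1}f$ is continuous in $t$ with values in the bounded continuous functions. The left-hand side is thus the supremum of $\abs{I}$, where
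\begin{equation*}
 I=\int_{-T}^Tc(t)\,(e^{tR_1}f)(x(t))\,dt,
\end{equation*}
over all step functions $x(t)\in\R^2$ and $c(t)\in\C$ with $\abs{c}\leq1$. We have
\begin{equation*}
 I=\frac1{4\pi^2}\int_{\R^2}\hat f(\xi)G(\xi)\,d\xi,\qquad G(\xi)=\int_{-T}^Tc(t)\,e^{ix(t)\cdot\xi-it\frac{\xi_1}{\abs{\xi}}}\,dt.
\end{equation*}
Let $w(r)=(1+r^2)^{-\sigma}$, so that $[w]<\infty$. By Cauchy--Schwarz it suffices to bound $\int w\abs{G}^2$ by a multiple of $T^{3/2}$. Expanding the square and using Lemma \ref{lem:kernel},
\begin{align*}
 \int_{\R^2}w(\abs{\xi})\abs{G(\xi)}^2d\xi
 &=\int_{-T}^T\!\int_{-T}^Tc(t)\overline{c(\tau)}\,K_w\big(t-\tau,x(t)-x(\tau)\big)\,dt\,d\tau\\
 &\lesssim\int_{-T}^T\!\int_{-T}^T\abs{t-\tau}^{-1/2}\,dt\,d\tau\lesssim T^{3/2}.\qedhere
\end{align*}
\end{proof}

\subsection{Sharpness of the Rate}
If $f$ is radial and $\hat f\in L^1$, then \eqref{eq:identity} with $x=0$ and $w(\abs{\xi})=\hat f(\xi)$ reads
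\begin{equation*}
 (e^{tR_1}f)(0)=J_0(t)f(0),\qquad t>0.
\end{equation*}
This is the formula found in \cite[Proposition 2.3]{EW}. As $t\to\infty$ we have $J_0(t)=\sqrt{2/(\pi t)}\cos(t-\frac\pi4)+O(t^{-3/2})$, see \cite[\S9.2]{AS}. Hence the rate in Proposition \ref{prop:disp} cannot be improved.

\section{Long-Time Existence for the SQG Equation}\label{sec:sqg}

At no extra cost we let $\theta$ take values in $\R^m$, and consider
\begin{equation}\label{eq:gen}
 \partial_t\theta+P(u\cdot\nabla\theta)=L\theta,\qquad u=M\theta,\qquad\theta=P\theta.
\end{equation}
Here
\begin{equation*}
 P=P_++P_-,\qquad L=R_1(P_+-P_-),
\end{equation*}
and $P_+,P_-,M$ are Fourier multipliers that preserve real-valuedness. We assume that the symbols of $P_\pm$ are orthogonal projections of $\C^m$ with $P_+P_-=0$, that the symbol of $M$ has norm at most $1$, and that $\div MP=0$. In particular $L$ is skew-adjoint and $\div u=0$. The SQG equation \eqref{eq:sqg} is the case
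\begin{equation*}
 m=1,\qquad P_+=1,\qquad P_-=0,\qquad M=\nabla^\perp(-\Delta)^{-1/2}.
\end{equation*}

Fix $s>3$ and set $\norm{f}_X=\norm{f}_{W^{1,\infty}}+\norm{Mf}_{W^{1,\infty}}$. Note that $e^{tL}P=e^{tR_1}P_++e^{-tR_1}P_-$, and that $e^{\pm tR_1}$ commutes with $M$. We apply Proposition \ref{prop:time} with $\sigma=s-2$ to the components of $\partial^\alpha P_\pm f$ and $\partial^\alpha MP_\pm f$, $\abs{\alpha}\leq1$, and get
\begin{equation}\label{eq:lin}
 \int_0^T\norm{e^{tL}Pf}_X\,dt\lesssim T^{3/4}\norm{f}_{H^{s-1}}.
\end{equation}
We will also use the Kato--Ponce inequality \cite[Lemma X1]{KP}: for $s>0$ and $f,h\in\bigcap_kH^k$,
\begin{equation}\label{eq:KP}
 \norm{\ip{\nabla}^s(fh)-f\ip{\nabla}^sh}_{L^2}\lesssim\norm{\nabla f}_{L^\infty}\norm{h}_{H^{s-1}}+\norm{f}_{H^s}\norm{h}_{L^\infty}.
\end{equation}

\begin{lemm}\label{lem:apriori}
There is a constant $C_*=C_*(s,m)>0$ with the following property. Let $\theta$ solve \eqref{eq:gen} and belong to $C^1([0,T];H^k)$ for all $k$. If $\epsilon>0$, $\norm{\theta(0)}_{H^s}\leq\epsilon$ and $C_*\epsilon T^{3/4}\leq\frac12$, then
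\begin{equation}\label{eq:apriori}
 \norm{\theta(t)}_{H^s}\leq\epsilon+C_*\epsilon^2t^{3/4}\leq2\epsilon,\qquad0\leq t\leq T.
\end{equation}
\end{lemm}

\begin{proof}
\emph{1. The commutator:} Let $v=\ip{\nabla}^s\theta$. By \eqref{eq:KP},
\begin{equation*}
 \ip{\nabla}^s(u\cdot\nabla\theta)=u\cdot\nabla v+g,\qquad\norm{g}_{L^2}\lesssim\norm{\theta}_X\norm{\theta}_{H^s}.
\end{equation*}
We use this twice. Applying $\ip{\nabla}^s$ to \eqref{eq:gen} and pairing with $v=Pv$ gives $\frac12\frac{d}{dt}\norm{v}_{L^2}^2=-\ip{g,v}_{L^2}$. Next, $u\cdot\nabla v=\sum_j\partial_j(u_jv)$ has $H^{-1}$ norm at most $\norm{u}_{L^\infty}\norm{v}_{L^2}$. So for some constant $C_1$, both $\frac{d}{dt}\norm{\theta}_{H^s}$ and $\norm{u\cdot\nabla\theta}_{H^{s-1}}$ are at most $C_1\norm{\theta}_X\norm{\theta}_{H^s}$. In terms of the continuous, nondecreasing function
\begin{equation*}
 B(t)=\epsilon+C_1\int_0^t\norm{\theta}_X\norm{\theta}_{H^s}\,d\tau
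\end{equation*}
this gives
\begin{equation}\label{eq:B}
 \norm{\theta(t)}_{H^s}\leq B(t),\qquad\norm{\theta(0)}_{H^{s-1}}+\int_0^t\norm{u\cdot\nabla\theta}_{H^{s-1}}\,d\tau\leq B(t).
\end{equation}

\emph{2. The quadratic inequality:} By Duhamel's formula, Fubini's theorem, \eqref{eq:lin} and the second bound in \eqref{eq:B},
\begin{align*}
 \int_0^t\norm{\theta}_X\,d\tau
 &\leq\int_0^t\norm{e^{\tau L}\theta(0)}_Xd\tau+\int_0^t\!\int_0^{t-\tau'}\norm{e^{\tau L}P(u\cdot\nabla\theta)(\tau')}_Xd\tau\,d\tau'\\
 &\leq C_2\,t^{3/4}B(t).
\end{align*}
We insert this and the first bound in \eqref{eq:B} into the definition of $B$. With $C_*=4C_1C_2$ we find
\begin{equation*}
 B(t)\leq\epsilon+\tfrac14C_*t^{3/4}B(t)^2.
\end{equation*}
If $B(t)=2\epsilon$ for some $t\leq T$, the right-hand side is at most $\frac32\epsilon$, which is absurd. Since $B(0)=\epsilon$, it follows that $B<2\epsilon$ on $[0,T]$, and the last inequality yields \eqref{eq:apriori}.
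\end{proof}

The main theorem now follows by a routine approximation.

\begin{thm}\label{thm:sqg}
For every $s>3$ there is $c>0$ such that the following holds. If $\epsilon>0$ and $\norm{\theta_0}_{H^s}\leq\epsilon$, then the dispersive SQG equation \eqref{eq:sqg} has a unique solution $\theta\in C([0,T];H^s)$ with $\theta(0)=\theta_0$, where
\begin{equation*}
 T=c\,\epsilon^{-4/3},\qquad\text{and}\qquad\sup_{0\leq t\leq T}\norm{\theta(t)}_{H^s}\leq2\epsilon.
\end{equation*}
The same is true of \eqref{eq:gen} for data with $\theta_0=P\theta_0$.
\end{thm}

The case $s=4+\delta$ contains \cite[Theorem 3.2]{EW}.

\begin{proof}
Let $T=(2C_*\epsilon)^{-4/3}$. We use Friedrichs' method, in the manner of \cite[Chapter 3]{MB}.

\emph{1. Approximation:} Let $\chi_N$ be the sharp Fourier cutoff to $\abs{\xi}\leq N$, and replace $P_\pm$ and $\theta_0$ by $\chi_NP_\pm$ and $\chi_N\theta_0$. The new system is again of the form \eqref{eq:gen}. It is also a locally Lipschitz ODE in the space $\chi_NPL^2$, on which all Sobolev norms are equivalent. By Lemma \ref{lem:apriori} its solution $\theta_N$ exists on $[0,T]$ and obeys \eqref{eq:apriori}. Moreover, $\theta_N$ solves the original system up to the error $E_N=(1-\chi_N)P(u_N\cdot\nabla\theta_N)$, and
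\begin{equation*}
 \norm{E_N}_{L^2}\leq N^{-1}\norm{u_N\cdot\nabla\theta_N}_{H^1}\lesssim N^{-1}\epsilon^2.
\end{equation*}

\emph{2. Convergence and uniqueness:} Suppose that $\theta,\theta'\in L^\infty_tH^s\cap C_tL^2$ solve \eqref{eq:gen} up to errors $E,E'$, and let $d=\theta-\theta'$. The nonlinear terms differ by $P(Md\cdot\nabla\theta+u'\cdot\nabla d)$. Pairing with $d=Pd$ gives
\begin{equation*}
 \frac{d}{dt}\norm{d}_{L^2}\leq\norm{\nabla\theta}_{L^\infty}\norm{d}_{L^2}+\norm{E-E'}_{L^2}.
\end{equation*}
By Gr\"onwall's lemma, solutions in this class are unique, and $(\theta_N)$ is a Cauchy sequence in $C([0,T];L^2)$. By interpolation it converges in $C([0,T];H^{s'})$ for all $s'<s$. The limit $\theta$ solves \eqref{eq:gen} with datum $\theta_0$, obeys \eqref{eq:apriori}, and is weakly continuous in $H^s$.

\emph{3. Continuity:} Fix $t_0\in[0,T]$ and any $\epsilon'>\norm{\theta(t_0)}_{H^s}$. Reversing time exchanges $P_+$ with $P_-$ and $M$ with $-M$, so we may repeat the construction from $\theta(t_0)$ in both directions of time. Uniqueness and \eqref{eq:apriori} give $\limsup_{t\to t_0}\norm{\theta(t)}_{H^s}\leq\epsilon'$. Letting $\epsilon'$ decrease to $\norm{\theta(t_0)}_{H^s}$ and using weak continuity, we conclude that $\theta$ is continuous in $H^s$ at $t_0$.
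\end{proof}

\section{Stability for the Inviscid Boussinesq System}\label{sec:bouss}

Substituting $\varrho=\rho-x_2$ in \eqref{eq:bouss} gives
\begin{equation}\label{eq:pert}
 \partial_t\omega+u\cdot\nabla\omega=\partial_1\rho,\qquad
 \partial_t\rho+u\cdot\nabla\rho=u_2,\qquad
 u=\nabla^\perp(-\Delta)^{-1}\omega.
\end{equation}
The map $\omega\mapsto u$ is an isomorphism from $H^{s-1}\cap\dot H^{-1}$ onto the divergence-free fields in $H^s$, with inverse $\omega=\partial_2u_1-\partial_1u_2$. Let $\mathbb P$ be the Leray projection. Then \eqref{eq:pert} is equivalent to
\begin{equation}\label{eq:vel}
 \partial_tu+\mathbb P(u\cdot\nabla u)=-\mathbb P(\rho e_2),\qquad
 \partial_t\rho+u\cdot\nabla\rho=u_2,\qquad u=\mathbb Pu.
\end{equation}
Indeed, the first equation of \eqref{eq:pert} is the curl of the first equation of \eqref{eq:vel}, and a divergence-free $L^2$ field is determined by its curl.

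\subsection{The Linear Part}
Let $\theta=(u,\rho)\in\R^3$, and put
\begin{equation*}
 P\theta=(\mathbb Pu,\rho),\qquad M\theta=u,\qquad L\theta=\big(-\mathbb P(\rho e_2),(\mathbb Pu)_2\big).
\end{equation*}
The symbol of $\mathbb P$ is the projection onto $n(\xi)=(-\xi_2,\xi_1)/\abs{\xi}$. Hence the vectors $a_\pm(\xi)=\frac1{\sqrt2}(n(\xi),\pm i)$ form an orthonormal basis of the range of $P(\xi)$. Since $n_2=\xi_1/\abs{\xi}$,
\begin{equation}\label{eq:eigen}
 L(\xi)a_\pm=\tfrac1{\sqrt2}(\mp in_2\,n,\;n_2)=\mp i\frac{\xi_1}{\abs{\xi}}\,a_\pm.
\end{equation}
Let $P_\pm(\xi)$ be the orthogonal projection onto $a_\pm(\xi)$. Then $P=P_++P_-$ and $L=R_1(P_+-P_-)$. The operators $P_\pm$ preserve real-valuedness because $\overline{a_\pm(-\xi)}=-a_\pm(\xi)$. Thus \eqref{eq:vel} is an instance of \eqref{eq:gen}.

\subsection{The Stability Theorem}

\begin{thm}\label{thm:bouss}
For every $s>3$ there is $c>0$ such that the following holds. If $\epsilon>0$ and
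\begin{equation*}
 \norm{\omega_0}_{H^{s-1}},\ \norm{\omega_0}_{\dot H^{-1}},\ \norm{\rho_0}_{H^s}\leq\epsilon,
\end{equation*}
then for $T=c\,\epsilon^{-4/3}$ there are unique $\omega\in C([0,T];H^{s-1}\cap\dot H^{-1})$ and $\rho\in C([0,T];H^s)$, with initial values $\omega_0$ and $\rho_0$, such that $(\omega,\rho-x_2)$ solves \eqref{eq:bouss}. On $[0,T]$ they satisfy
\begin{equation*}
 \norm{\omega(t)}_{H^{s-1}}+\norm{\omega(t)}_{\dot H^{-1}}+\norm{\rho(t)}_{H^s}\lesssim\epsilon.
\end{equation*}
\end{thm}

\begin{proof}
The datum $\theta_0=(\nabla^\perp(-\Delta)^{-1}\omega_0,\rho_0)$ satisfies $\theta_0=P\theta_0$ and $\norm{\theta_0}_{H^s}\lesssim\epsilon$. Apply Theorem \ref{thm:sqg} to \eqref{eq:vel} and return to the vorticity.
\end{proof}

\begin{rema}
The case $s=5+\delta$ contains \cite[Theorem 4.2]{EW}, which is stated for $\omega\in H^{4+\delta}\cap H^{-1}$ and $\rho\in H^{5+\gamma}$. We read $H^{-1}$ there as the homogeneous space, and take $\gamma=\delta$, as in the energy estimate of that paper. For data with $\gamma\neq\delta$, our theorem applies with $s=5+\min(\gamma,\delta)$.

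Both readings are forced. By \eqref{eq:eigen}, the linear flow rotates $\abs{\nabla}^{-1}\omega$ and $\rho$ into one another. For example, if $\rho_0=0$ then
\begin{equation*}
 \abs{\hat\rho(t,\xi)}=\abs{\sin(t\xi_1/\abs{\xi})}\,\abs{\xi}^{-1}\abs{\hat\omega_0(\xi)}.
\end{equation*}
So the linear flow admits no bound for $\rho$ in $L^2$ without a homogeneous norm of $\omega_0$. Nor does it admit a bound with $\gamma\neq\delta$, even given the norms $\norm{\omega_0}_{W^{3+\mu,1}}$ and $\norm{\rho_0}_{W^{4+\mu,1}}$ assumed in \cite{EW}, if $\mu\leq1$. To see this, take one datum to be zero and the other to be $\partial_1(\varphi(x)\cos Nx_1)$, with $0\neq\varphi\in C_c^\infty$ and $N\to\infty$. A nonlinear bound of size $O(\epsilon)$ would imply the corresponding linear bound, on dividing by $\epsilon$ and letting $\epsilon\to0$.
\end{rema}

\end{document}
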